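\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wh}{\widehat}

\title[Dual pairs in $PGL(n,\C)$]{A Short Proof of a Corrected Classification of Dual Pairs in $PGL(n,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two reductive subgroups of an algebraic group form a \textit{dual pair} if each is the centralizer of the other. In 2024, Gaetz constructed a family of dual pairs in $PGL(n,\C)$ and stated that it contains every dual pair up to conjugacy. We give a short, elementary, self-contained classification of these pairs. It shows that Gaetz's statement needs a correction: her list is complete exactly when $n$ is squarefree, and in general a direct product of finite abelian groups must be replaced by an arbitrary abelian extension. We prove the corrected statement for all $n$, and we determine when two of the resulting pairs are conjugate.
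\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

All vector spaces in this paper are complex, finite-dimensional, and nonzero. We write $p\colon GL(U)\to PGL(U)$ for the projection, $[g,h]$ for $ghg^{-1}h^{-1}$, and $\wh A$ for the character group of a finite abelian group $A$. Our aim is to list, by as direct an argument as possible, the \textit{dual pairs} in $PGL(U)$ up to conjugacy.

\begin{defn}[Howe \cite{Howe}]
A \textbf{(reductive) dual pair} in a complex algebraic group is an ordered pair of reductive, possibly disconnected, algebraic subgroups, each of which is the centralizer of the other.
\end{defn}

Disconnected pairs occur in $PGL(U)$ because lifts of commuting elements need only commute up to a scalar. These scalars are controlled by the following observation.

\begin{fact}\label{fact:char}
Let $G\subseteq GL(U)$ be an algebraic subgroup, and let $z\in GL(U)$ be such that $p(z)$ centralizes $p(G)$. Then $g\mapsto[g,z]$ is a character of $G$, since $[gg',z]=g[g',z]g^{-1}[g,z]$. Commutators have determinant $1$, so its values are $(\dim U)$-th roots of unity. In particular, it is trivial on the identity component $G^\circ$.
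\end{fact}

\subsection{Prior work}\label{subsec:prior}

Dual pairs go back to Howe \cite{Howe}. Rubenthaler \cite{Rubenthaler} treated them in complex reductive Lie algebras, and Schmidt \cite{Schmidt} and Gaetz \cite{GaetzClassical} treated them in classical groups. In $PGL(U)$, Gu\'erin \cite{Guerin} classified the centralizers of irreducible subgroups by finite abelian groups with an alternating form. This amounts to classifying the dual pairs with a finite member.

The closest earlier work, and the only treatment of all dual pairs in $PGL(U)$ that we know, is Gaetz's paper \cite{Gaetz}. Its \textit{single-orbit} pairs are built from vector spaces $B,E$ and finite abelian groups $\cL,\cJ,\cK$, and they act on
\[
B\otimes E\otimes L^2(\cL)\otimes L^2(\cJ)\otimes L^2(\cK).
\]
The first member is generated by a block diagonal group $GL(B)^{\cK}$, the translations by $\cL$ and $\cK$, and the multiplications by characters of $\cL$ and $\cJ$. The second member is obtained by exchanging $(B,\cK)$ with $(E,\cJ)$. The first member has component group
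\begin{equation}\label{eq:product}
\wh\cJ\times(\cL\times\wh\cL)\times\cK .
\end{equation}
Several such pairs are \textit{glued} by identifying their component groups, compatibly with commutators, and taking the block diagonal operators whose blocks lie in corresponding components. We call the resulting family \textit{Gaetz's list}. The main theorem of \cite{Gaetz}, summarized in Section 8 there, says that this list consists of dual pairs and contains every dual pair up to conjugacy.

\subsection{Why the statement needs a correction}

The first half of that theorem is true. The second half is false as stated.

\begin{example}\label{ex:counter}
On $\C^4$, let $\sigma=\diag(1,i,-1,-i)$, and let $\tau$ be the cyclic shift with $[\sigma,\tau]=i$. Let $G_0$ and $H_0$ be the unit groups of the algebras $\C[\sigma^2]$ and $\C[\tau^2]$, each isomorphic to $(\C^\times)^2$, and put
\[
G=\langle\tau\rangle\, G_0,\qquad H=\langle\sigma\rangle\, H_0 .
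\]
Since $\sigma^2$ commutes with $\tau^2$, the groups $p(G)$ and $p(H)$ commute. Suppose that $p(z)$ centralizes $p(H)$. By Fact \ref{fact:char}, $z$ commutes with $H_0$, and after multiplying $z$ by a power of $\tau$ we may assume that it also commutes with $\sigma$. Then $z$ is diagonal and commutes with $\tau^2$, so $z\in G_0$. The same argument in an eigenbasis of $\tau$ handles the other centralizer. Thus $(p(G),p(H))$ is a dual pair in $PGL(4,\C)$. Both members have dimension one and component group $\Z/4$.

This pair is not conjugate to one on Gaetz's list. If \eqref{eq:product} is cyclic of order $4$, then $\cL$ is trivial and $\{|\cJ|,|\cK|\}=\{1,4\}$. In $\C^4$ this leaves room for only one block, with $\dim B=\dim E=1$, and then one member of the pair in $PGL(4,\C)$ is finite.
\end{example}

One faulty step is in \cite[Subsection 6.2]{Gaetz}, where a subgroup of a semidirect product is taken to contain the complement $\cK$ because it maps onto $\cK$. The repair is to replace \eqref{eq:product} by \textit{any} finite abelian group $\Gamma$ with subgroups $R\subseteq S\subseteq\Gamma$ such that
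\[
R\simeq\wh\cJ,\qquad S/R\simeq\cL\times\wh\cL,\qquad \Gamma/S\simeq\cK .
\]
We construct dual pairs from such ingredients (Theorem \ref{thm:construct}), show that there are no others (Theorem \ref{thm:complete}), and find complete conjugacy invariants (Theorem \ref{thm:conjugacy}). Corollary \ref{cor:split} then says exactly which pairs are on Gaetz's list.

The ingredients $B,E,\cL$, the gluing, and the duality of component groups (Lemma \ref{lem:components}) are taken from \cite{Gaetz}. The passage to a projective representation of a stabilizer is Clifford's idea \cite{Clifford}. Our use of it was guided by the description of graded simple algebras as matrix algebras over twisted group algebras \cite{BSZ}. We assume none of these results. The proof uses only complete reducibility, Schur's lemma, duality for finite abelian groups, and the fact that automorphisms of a matrix algebra are inner.

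The proof is short for two reasons. First, only one member of the pair has to be put in normal form, since it determines the other. Second, translating a single subspace by coset representatives gives coordinates in which the normal form is the one computation \eqref{eq:key}. This replaces the distinguished automorphisms, the extension cocycles, and the comparison of six families of irreducible representations in \cite[Sections 3--7]{Gaetz}.

\section{Constructing dual pairs in \texorpdfstring{$PGL(U)$}{PGL(U)}}\label{sec:construct}

\subsection{Weyl operators}\label{subsec:weyl}

Let $\cL$ be a finite abelian group, and let $L=L^2(\cL)$ have the standard basis $(f_\nu)_{\nu\in\cL}$. For $a=(\lambda,\xi)$ in $\Omega:=\cL\times\wh\cL$, put
\[
\tau_\lambda f_\nu=f_{\lambda\nu},\qquad \sigma_\xi f_\nu=\xi(\nu)f_\nu,\qquad w_a=\tau_\lambda\sigma_\xi .
\]
If $b=(\lambda',\xi')$, then $w_aw_b=\xi(\lambda')w_{ab}$, and so
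\[
[w_a,w_b]=\omega(a,b):=\xi(\lambda')\,\xi'(\lambda)^{-1}.
\]
The bicharacter $\omega$ is nondegenerate and alternating (that is, $\omega(a,a)=1$). By nondegeneracy, the $w_b$ are joint eigenvectors, with distinct characters, for conjugation by the $w_a$. They are therefore linearly independent, and by counting \textit{they form a basis of $\End(L)$}.

\subsection{Single-orbit data}\label{subsec:data}

Fix a finite abelian group $\Gamma$. The annihilator in $\wh\Gamma$ of a subgroup $A\subseteq\Gamma$ is written $A^\perp$.

\begin{defn}
A \textbf{single-orbit datum} $D$ over $\Gamma$ consists of vector spaces $B$ and $E$, a finite abelian group $\cL$, a subgroup $S\subseteq\Gamma$, and a surjective homomorphism $\pi\colon S\to\Omega=\cL\times\wh\cL$.
\end{defn}

Put $R=\ker\pi$ and $T=R^\perp$. For $t\in T$, the character $t|_S$ factors through $\pi$, so there is a unique $\pi'(t)\in\Omega$ with
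\begin{equation}\label{eq:piprime}
\omega(\pi(s),\pi'(t))=t(s)\qquad\text{for all }s\in S.
\end{equation}
The homomorphism $\pi'\colon T\to\Omega$ has kernel $S^\perp$. It is surjective because characters of $S$ extend to $\Gamma$.

Choose sets of coset representatives $\cK\subseteq\Gamma$ for $\Gamma/S$ and $\cJ\subseteq\wh\Gamma$ for $\wh\Gamma/T$. They need not be subgroups. Restriction is a bijection from $\cJ$ to the characters of $R$, and evaluation is a bijection from $\cK$ to the characters of $S^\perp$. Set
\[
V=B\otimes E\otimes L,\qquad U(D)=\bigoplus_{j\in\cJ,\;k\in\cK}V[j,k],
\]
where $V[j,k]=\{v[j,k]:v\in V\}$ is a copy of $V$. Since $|S|=|R|\,|\cL|^2$, we have
\begin{equation}\label{eq:dim}
\dim U(D)=\dim B\cdot\dim E\cdot|\Gamma|/|\cL| .
\end{equation}

For $\gamma\in\Gamma$ and $\delta\in\wh\Gamma$, let $G_\gamma(D)$ and $H_\delta(D)$ be the sets of all operators of the respective forms
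\begin{align}
v[j,k]&\longmapsto j(s)\,\big((x_k\otimes1\otimes w_{\pi(s)})v\big)[j,k'], &&\text{where }\gamma k=k's,\label{eq:G}\\
v[j,k]&\longmapsto \delta(k)^{-1}\big((1\otimes y_j\otimes w_{\pi'(t)})v\big)[j',k], &&\text{where }\delta j=j't.\label{eq:H}
\end{align}
The equations on the right define $k'\in\cK$, $s\in S$, $j'\in\cJ$, and $t\in T$. The tuples $(x_k)\in GL(B)^{\cK}$ and $(y_j)\in GL(E)^{\cJ}$ are arbitrary.

\subsection{Gluing the data into a dual pair}\label{subsec:glue}

Given single-orbit data $D_1,\dots,D_r$ over the same group $\Gamma$, set $U=\bigoplus_iU(D_i)$ and define sets of block diagonal operators
\[
G_\gamma=\prod_iG_\gamma(D_i),\qquad H_\delta=\prod_iH_\delta(D_i),\qquad
G=\bigcup_{\gamma\in\Gamma}G_\gamma,\qquad H=\bigcup_{\delta\in\wh\Gamma}H_\delta .
\]

\begin{thm}\label{thm:construct}
The sets $G$ and $H$ are groups whose distinct connected components are the $G_\gamma$ and the $H_\delta$, and $(p(G),p(H))$ is a dual pair in $PGL(U)$.
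\end{thm}

\begin{proof}
When two operators \eqref{eq:G} are composed, the scalar arising from $w_aw_b\in\C^\times w_{ab}$ depends only on $k$ and can be absorbed into $x_k$. Hence $G_\gamma G_{\gamma'}=G_{\gamma\gamma'}$, and likewise $H_\delta H_{\delta'}=H_{\delta\delta'}$. The groups $G_1$ and $H_1$ are products of general linear groups and contain the scalars. So $G$ and $H$ are reductive groups with identity components $G_1$ and $H_1$, and the $G_\gamma$ and $H_\delta$ are cosets of these.

Let $g\in G_\gamma$ and $h\in H_\delta$. In each block, $gh$ and $hg$ map $V[j,k]$ to $V[j',k']$, by
\[
\frac{j'(s)}{\delta(k)}\;x_k\otimes y_j\otimes w_{\pi(s)}w_{\pi'(t)}
\qquad\text{and}\qquad
\frac{j(s)}{\delta(k')}\;x_k\otimes y_j\otimes w_{\pi'(t)}w_{\pi(s)}
\]
respectively. By \eqref{eq:piprime}, the ratio is $\delta(k'k^{-1})\cdot(j'tj^{-1})(s)=\delta(\gamma s^{-1})\delta(s)$. Thus
\begin{equation}\label{eq:pairing}
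[g,h]=\delta(\gamma)\qquad\text{for all }g\in G_\gamma,\ h\in H_\delta .
\end{equation}
In particular, the $G_\gamma$ are distinct, the $H_\delta$ are distinct, and $p(G)$ commutes with $p(H)$.

Suppose that $p(z)$ centralizes $p(G)$. By Fact \ref{fact:char} and \eqref{eq:pairing}, after multiplying $z$ by an element of $H$ we may assume that $z$ commutes with $G$. We claim that then $z\in H_1$. Since $G_1$ can scale the blocks $U(D_i)$ independently, $z$ preserves each block, and we work in one of them.
\begin{itemize}
\item For $\rho\in R$ and any $c_k\in\C^\times$, some element of $G_\rho$ acts on each $V[j,k]$ by the scalar $c_k\,j(\rho)$. These scalars separate the pairs $(j,k)$, so $z$ preserves each $V[j,k]$.
\item The $G_s$ with $s\in S$ induce on $V[j,k]$ all the operators $x\otimes1\otimes w_a$, and these span $\End(B)\otimes1\otimes\End(L)$. So $z$ acts on $V[j,k]$ as $1\otimes y_{j,k}\otimes1$ for some $y_{j,k}\in GL(E)$.
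\item The operators \eqref{eq:G} permute the indices $k$ transitively and act trivially on the factor $E$. So $y_{j,k}$ does not depend on $k$.
\end{itemize}
This proves the claim, so the centralizer of $p(G)$ is $p(H)$. The same three steps apply to \eqref{eq:H}, with $(S^\perp,T,\pi')$ in place of $(R,S,\pi)$ and with $(B,k)$ and $(E,j)$ exchanged; the separating scalars are now $c_j\,\delta(k)^{-1}$ for $\delta\in S^\perp$. Hence the centralizer of $p(H)$ is $p(G)$.
\end{proof}

\section{Preliminaries for showing that the list is complete}\label{sec:prelim}

We need two known lemmas, and we include their proofs. The first, with its proof, is from \cite[Section 3]{Gaetz}.

\begin{lemma}\label{lem:components}
Let $G,H\subseteq GL(U)$ be the preimages of the members of a dual pair in $PGL(U)$. Then $G^\circ=\End_H(U)^\times$, the group $\Gamma=G/G^\circ$ is finite abelian, and the commutator identifies $H/H^\circ$ with $\wh\Gamma$. In other words, the components of $G$ and $H$ can be labeled $G_\gamma$ and $H_\delta$ so that \eqref{eq:pairing} holds.
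\end{lemma}

\begin{proof}
Fact \ref{fact:char} gives $G^\circ\subseteq\End_H(U)^\times$. The latter group lies in $G$ and is connected, being Zariski open in a vector space. So the two are equal, and similarly $H^\circ=\End_G(U)^\times$. The commutator therefore embeds each of the finite groups $G/G^\circ$ and $H/H^\circ$ in the character group of the other. Both are thus abelian and of the same order, and the embeddings are isomorphisms.
\end{proof}

A \textit{projective representation} of a finite abelian group $A$ is a family of invertible operators $(u_a)_{a\in A}$ with $u_au_b\in\C^\times u_{ab}$. Its commutators $[u_a,u_b]$ are scalars and form an alternating bicharacter. Part (2) below is the standard structure theorem for such forms (cf.\ \cite{Wall}), and part (3) is the finite Stone--von Neumann theorem (cf.\ \cite{Mackey}).

\begin{lemma}\label{lem:weyl}
Let $A$ be a finite abelian group.
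\begin{enumerate}
\item A projective representation of $A$ by commuting operators can be rescaled to a linear representation.
\item If $\beta$ is a nondegenerate alternating bicharacter on $A$, then $(A,\beta)\simeq(\cL\times\wh\cL,\omega)$ for some $\cL$.
\item If $u$ is a projective representation of $\cL\times\wh\cL$ on $N$ with commutator $\omega$, then there is an isomorphism $N\simeq E\otimes L$ under which each $u_a$ is a multiple of $1\otimes w_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $A$ as a product of cyclic groups. For the generator $a$ of each factor, of order $m$ say, rescale $u_a$ so that $u_a^m=1$. Then extend multiplicatively.

(2) Assume $A\neq1$, and choose $a$ whose order $m$ is the exponent of $A$. The character $\beta(a,\cdot)$ has order $m$, so $\zeta=\beta(a,b)$ is a primitive $m$-th root of unity for some $b$. The homomorphism $A\to\langle\zeta\rangle\times\langle\zeta\rangle$, $c\mapsto(\beta(c,b),\beta(a,c))$, sends $a^ib^l$ to $(\zeta^i,\zeta^l)$, so it restricts to an isomorphism on $\langle a,b\rangle$. Hence $A$ is the orthogonal direct product of $\langle a,b\rangle$ and the kernel. The first factor has the required form, with $\cL=\langle b\rangle$, and induction applies to the second.

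(3) By (1), we may assume that $\lambda\mapsto u_\lambda$ and $\xi\mapsto u_\xi$ are linear representations of $\cL$ and $\wh\cL$. Write $N=\bigoplus_{\nu\in\cL}N_\nu$, where $u_\xi$ acts on $N_\nu$ by $\xi(\nu)$. The relation $u_\xi u_\lambda=\xi(\lambda)u_\lambda u_\xi$ gives $u_\lambda N_\nu=N_{\lambda\nu}$. With $E=N_1$, the map $e\otimes f_\nu\mapsto u_\nu e$ is therefore an isomorphism $E\otimes L\to N$. It carries $1\otimes\tau_\lambda$ to $u_\lambda$ and $1\otimes\sigma_\xi$ to $u_\xi$.
\end{proof}

\section{Showing that the list is complete}\label{sec:complete}

\begin{thm}\label{thm:complete}
Every dual pair in $PGL(U)$ arises from Theorem \ref{thm:construct}, for some finite abelian group $\Gamma$, some single-orbit data $D_1,\dots,D_r$ over $\Gamma$, and some isomorphism $U\simeq\bigoplus_iU(D_i)$.
\end{thm}

\begin{proof}
Let $G$, $H$, $\Gamma$, $G_\gamma$, and $H_\delta$ be as in Lemma \ref{lem:components}.

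\medskip\noindent\textit{Step 1: Separating the orbits.}
Since $H$ is reductive, there is an isotypic decomposition $U=\bigoplus_\alpha B_\alpha\otimes N_\alpha$, where the $N_\alpha$ are inequivalent irreducible representations of $H$. By Schur's lemma and Lemma \ref{lem:components},
\[
G^\circ=\prod_\alpha GL(B_\alpha).
\]
The group $G$ normalizes the algebra $\prod_\alpha\End(B_\alpha)$ spanned by $G^\circ$. It therefore permutes the minimal central idempotents of this algebra, and hence the isotypic components. This action factors through $\Gamma$. Let $U_1,\dots,U_r$ be the sums of the isotypic components in the various orbits.

The group $G^\circ$ is the product of its restrictions to the $U_i$, so the same is true of each coset $G_\gamma$. It is thus enough to find, for each $i$, a datum $D_i$ and an isomorphism $U_i\simeq U(D_i)$ under which $G_\gamma|_{U_i}=G_\gamma(D_i)$ for all $\gamma$. Indeed, $G$ is then the first group of Theorem \ref{thm:construct}, and $H$ must be the second because $p(H)$ is the centralizer of $p(G)$.

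Fix $i$, choose an isotypic component $B\otimes N\subseteq U_i$, and let $S\subseteq\Gamma$ be its stabilizer.

\medskip\noindent\textit{Step 2: Finding $\pi$.}
For $s\in S$, an element of $G_s$ acts on $B\otimes N$ and normalizes $\End(B)\otimes1$. Automorphisms of $\End(B)$ are inner, so this element acts as $x\otimes u_s$ for some $x\in GL(B)$ and $u_s\in GL(N)$. Consequently
\[
G_s|_{B\otimes N}=GL(B)\otimes u_s .
\]
This determines $u_s$ up to a scalar, so $u$ is a projective representation of $S$. By \eqref{eq:pairing},
\begin{equation}\label{eq:uh}
u_s\,h=\delta(s)\,h\,u_s\quad\text{on }N,\qquad\text{for all }h\in H_\delta .
\end{equation}
Put $\beta(s,s')=[u_s,u_{s'}]$, and let $R=\{\rho\in S:\beta(\rho,S)=1\}$ be the radical of $\beta$. Lemma \ref{lem:weyl}(2), applied to $S/R$, shows that there is a surjective homomorphism $\pi\colon S\to\cL\times\wh\cL$ with $\beta=\pi^*\omega$. Choose any such $\pi$; its kernel is necessarily $R$. Choose any sets of representatives $\cK$ and $\cJ$ as in Subsection \ref{subsec:data}, and any elements $g_k\in G_k$ and $h_j\in H_j$ for $k\in\cK$ and $j\in\cJ$.

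\medskip\noindent\textit{Step 3: Finding $E$.}
By Lemma \ref{lem:weyl}(1), we may assume that $u|_R$ is a linear representation. After twisting it by a character, we may also assume that its fixed space $M\subseteq N$ is nonzero. By \eqref{eq:uh}, $h_jM$ is the eigenspace of $R$ with character $j|_R$. Each character of $R$ arises from exactly one $j\in\cJ$, so
\[
N=\bigoplus_{j\in\cJ}h_jM .
\]
Each $u_s$ commutes with $u|_R$ and hence preserves $M$. Up to a scalar, $u_s|_M$ depends only on $\pi(s)$. By Lemma \ref{lem:weyl}(3), we may therefore write $M=E\otimes L$ and rescale the $u_s$ so that $u_s|_M=1\otimes w_{\pi(s)}$. We have now found a datum $D_i=(B,E,\cL,S,\pi)$.

\medskip\noindent\textit{Step 4: Reading off $G$.}
Put $V=B\otimes M=B\otimes E\otimes L\subseteq U_i$. Then
\[
U_i=\bigoplus_{k\in\cK}g_k(B\otimes N)=\bigoplus_{j\in\cJ,\;k\in\cK}g_kh_jV,
\]
so setting $v[j,k]:=g_kh_jv$ identifies $U_i$ with $U(D_i)$. Let $g\in G_\gamma$, and write $\gamma k=k's$. The element $g_{k'}^{-1}gg_k$ lies in $G_s$, so it acts on $B\otimes N$ as $x_k\otimes u_s$ for some $x_k\in GL(B)$. Using \eqref{eq:uh}, we get
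\begin{equation}\label{eq:key}
\begin{aligned}
g\,(v[j,k])=g_{k'}(x_k\otimes u_s)h_jv&=j(s)\,g_{k'}h_j(x_k\otimes u_s)v\\
&=j(s)\,\big((x_k\otimes1\otimes w_{\pi(s)})v\big)[j,k'].
\end{aligned}
\end{equation}
This is formula \eqref{eq:G}. Finally, the groups $g_kGL(B)g_k^{-1}$ for $k\in\cK$ are distinct direct factors of $G^\circ$. So as $g$ runs over the coset $G_\gamma$, the tuple $(x_k)$ runs over all of $GL(B)^{\cK}$. Hence $G_\gamma|_{U_i}=G_\gamma(D_i)$.
\end{proof}

\section{Conclusion: The invariants of a dual pair}\label{sec:conclusion}

Theorems \ref{thm:construct} and \ref{thm:complete} together are the corrected form of the main theorem of \cite{Gaetz}. We finish by removing the redundancy from our list and comparing it with hers.

\subsection{Conjugacy classes}\label{subsec:types}

The \textit{type} of a single-orbit datum is the quadruple
\[
(S,\ \pi^*\omega,\ \dim B,\ \dim E).
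\]
By Lemma \ref{lem:weyl}(2), the possible types over $\Gamma$ are all the quadruples $(S,\beta,b,e)$ in which $S\subseteq\Gamma$ is a subgroup, $\beta$ is an alternating bicharacter on $S$, and $b,e$ are positive integers. The group $R$ is the radical of $\beta$.

\begin{thm}\label{thm:conjugacy}
The conjugacy classes of dual pairs in $PGL(n,\C)$ are in bijection with the isomorphism classes of finite abelian groups $\Gamma$ equipped with a multiset of types $(S_i,\beta_i,b_i,e_i)$ such that
\[
n=|\Gamma|\sum_i\frac{b_i\,e_i}{\sqrt{[S_i:R_i]}}\,,
\]
where $R_i$ is the radical of $\beta_i$.
\end{thm}

\begin{proof}
In view of \eqref{eq:dim} and Theorems \ref{thm:construct} and \ref{thm:complete}, it remains to decide when two constructed pairs are conjugate. Apply the proof of Theorem \ref{thm:complete} to the pair built from $D_1,\dots,D_r$. The component group is $\Gamma$. The isotypic components of $H$, read off from $G^\circ=G_1$, are the spaces $\bigoplus_jV[j,k]$ in the various blocks, and their orbits are the blocks. Each isotypic component in a given block has stabilizer $S$ and multiplicity space $B$, and on it
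\[
u_s=\bigoplus_{j\in\cJ} j(s)\,(1\otimes w_{\pi(s)}),
\]
which has commutator $\pi^*\omega$. The number $\dim E$ is then determined by \eqref{eq:dim}. So $\Gamma$ and the multiset of types are conjugacy invariants.

Conversely, Step 2 allowed any $\cL$ and $\pi$ with $\pi^*\omega=\beta$, and any coset representatives. The proof therefore identifies our pair with the one built from any other data of the same types.
\end{proof}

\subsection{Recovering Gaetz's list}

Call a type \textit{split} if $R$ is a direct factor of $S$ and $S$ is a direct factor of $\Gamma$.

\begin{cor}\label{cor:split}
Up to conjugacy, Gaetz's list consists exactly of the dual pairs all of whose types are split. It contains every dual pair in $PGL(n,\C)$ if and only if $n$ is squarefree.
\end{cor}

\begin{proof}
A datum has split type exactly when we can write $\Gamma=R\times\Omega\times\cK$, with $S=R\times\Omega$ and $\pi$ the projection. In that case, take as coset representatives the subgroups $\cK\subseteq\Gamma$ and $\cJ=(\Omega\times\cK)^\perp\subseteq\wh\Gamma$, so that $R=\wh\cJ$. For $\gamma=(\rho,a,\kappa)$ and $\delta=(\iota,\eta,\chi)\in\cJ\times\wh\Omega\times\wh\cK$, formulas \eqref{eq:G} and \eqref{eq:H} become
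\[
G_\gamma(D)=GL(B)^{\cK}\cdot(w_a\otimes\sigma_\rho\otimes\tau_\kappa),\qquad
H_\delta(D)=GL(E)^{\cJ}\cdot(w_{\pi'(\eta)}\otimes\tau_\iota\otimes\sigma_\chi^{-1}),
\]
where the operators in parentheses act on $L\otimes L^2(\cJ)\otimes L^2(\cK)$. These are precisely the single-orbit pairs of Subsection \ref{subsec:prior}, and our gluing is the one described there. The first assertion now follows from Theorem \ref{thm:conjugacy}.

By Fact \ref{fact:char} and \eqref{eq:pairing}, the exponent of $\Gamma$ divides $n$. If $n$ is squarefree, then $\Gamma$ is a product of vector spaces over prime fields, and every type is split. If instead $\ell^2$ divides $n$ for a prime $\ell$, take $\Gamma=\Z/\ell^2$ and let $S$ be its subgroup of order $\ell$. The single type $(S,1,n/\ell^2,1)$ is not split, and it gives a dual pair in $PGL(n,\C)$.
\end{proof}

\begin{remark}
Example \ref{ex:counter} is the case $n=4$, $\ell=2$ of the last construction. The other splitting can also fail on its own. Take $\Gamma=S=(\Z/4)^2$, let $\pi$ be reduction modulo $2$, and let $B=E=\C$. This gives a dual pair in $PGL(8,\C)$ for which $R$ is not a direct factor of $S$.
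\end{remark}

\section*{Index of Notation}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lp{0.72\linewidth}}
$L$, $\Omega$, $w_a$, $\omega$ & $L^2(\cL)$, $\cL\times\wh\cL$, the Weyl operators, and their commutator; Subsection \ref{subsec:weyl}.\\
$S$, $\pi$, $R$ & a subgroup of $\Gamma$, a surjection $S\to\Omega$, and its kernel; Subsection \ref{subsec:data}.\\
$T$, $\pi'$ & $R^\perp$ and the surjection $T\to\Omega$ dual to $\pi$; Eq.~\eqref{eq:piprime}.\\
$\cK$, $\cJ$ & coset representatives for $\Gamma/S$ and $\wh\Gamma/T$; Subsection \ref{subsec:data}.\\
$V[j,k]$ & a copy of $B\otimes E\otimes L$; Subsection \ref{subsec:data}.\\
$G_\gamma$, $H_\delta$ & the components of $G$ and $H$; Subsection \ref{subsec:glue} and Lemma \ref{lem:components}.\\
$(S,\beta,b,e)$ & a type; Subsection \ref{subsec:types}.
\end{tabular}
\end{center}

\end{document}
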